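\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

\title{The Order of Bridge Number Degeneration under Tangle Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an $n$-strand tangle product of $K_1$ and $K_2$ along a c-incompressible sphere, and suppose $K$ has a minimal bridge sphere of distance at least $d\geq 3$. We show that the bridge number of $K$ falls short of the sum of the bridge numbers of the factors by at most $n^2/(d-1)+10n$. We also construct examples in which it falls short by about $n^2/(2d-3)$. Thus the optimal error term has order $n^2/d$, and no fixed lower bound on distance makes it subquadratic.
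\end{abstract}
\maketitle

\section{Introduction}

The bridge number $\beta(K)$ of a link $K\subset S^3$ is the least number of maxima that a height function has on a link isotopic to $K$. Schubert \cite{Schubert} introduced it and proved that $\beta(K_1\# K_2)=\beta(K_1)+\beta(K_2)-1$. A short Morse-theoretic proof is due to Schultens \cite{Schultens}.

A connected sum joins two links along a twice-punctured sphere. If we instead delete a trivial $n$-strand tangle from each link and glue along a $2n$-punctured sphere $S$, we obtain a tangle product $K_1\ast_S K_2$; see Section \ref{sec:products}. We call
$$\beta(K_1)+\beta(K_2)-\beta(K_1\ast_S K_2)$$
the \textbf{defect} of the product. The case $n=2$ was studied by Scharlemann and Tomova \cite{ST} and by Blair \cite{B1}, whose examples show that the defect can be arbitrarily large. Blair and Zupan \cite{BZ} computed the bridge number of a knot glued from two tangles whose distances are large compared with their bridge numbers. For general tangles, the best bound we know of is Blair's \cite{B2}: if $S$ is c-incompressible and the product has a minimal bridge sphere of distance at least three, then the defect is at most $n(10n-6)$. Blair remarks that his technique seems unable to give less than a quadratic bound. This leaves open the true order of the defect. Our main theorem is the following.

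\begin{thm}\label{main}
Let $K=K_1\ast_S K_2$ be an $n$-strand tangle product with $n\geq2$ and $S$ c-incompressible. If $K$ has a $b$-bridge sphere of distance at least $d\geq 3$, then
$$b\ \geq\ \beta(K_1)+\beta(K_2)-\min\Big\{\frac{n(n+9)}{2}-3,\ \ \frac{n^2}{d-1}+10n\Big\}.$$
In particular, if this bridge sphere is minimal, the minimum above bounds the defect.
\end{thm}

Under Blair's hypotheses this improves his bound for every $n\geq 2$, and it lowers the leading coefficient from $10$ to $1/2$. One would like to replace the quadratic term by a linear one. That is impossible, for any fixed $d$.

\begin{thm}\label{sharp}
For all $d\geq3$ and $n\geq 4d-4$ there is an $n$-strand tangle product $K_1\ast_S K_2$, with $S$ c-incompressible and with a minimal bridge sphere of distance at least $d$, whose defect is at least
$$\frac{(n-1)^2}{2d-3}-(4d-6).$$
\end{thm}

Let $E(n,d)$ be the largest defect of an $n$-strand product with c-incompressible product sphere and a minimal bridge sphere of distance at least $d$. The two theorems immediately give its order.

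\begin{cor}
If $d\geq 3$ and $n\geq 4d-4$, then
$$\frac{(n-1)^2}{4d-6}\ \leq\ E(n,d)\ \leq\ \frac{7n^2}{2(d-1)}.$$
Moreover, $\frac13n^2-O(n)\leq E(n,3)\leq\frac12n^2+O(n)$.
\end{cor}

Bachman and Schleimer \cite{BS} showed that the presence of $S$ forces $d\leq 2n$, and Jang \cite{Jang} sharpened this. So the corollary covers the possible range of $d$ up to a constant factor. We do not determine the exact leading coefficient.

As in \cite{B2}, we prove the upper bound by removing the saddles of $S$ one at a time with an isotopy of Schultens. The gain comes from the next structure theorem, which replaces the one in \cite{B2}. Its terms are defined in Section \ref{sec:prelim} and it is proved in Section \ref{sec:saddles}. The examples are built in Section \ref{sec:examples}.

\begin{thm}\label{struc}
Let $K$ have a bridge sphere of distance at least $d\geq3$, and let $S$ be a c-incompressible sphere with $2n\geq4$ punctures in taut position. Then:
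\begin{enumerate}
\item every regular level curve of $S$ in the middle region is essential in its level sphere;
\item a path with $\tau$ turns in the Reeb tree of $S$ has load at least $(d-1)(\tau-1)/2$;
\item $S$ has at most $6n-5$ saddles.
\end{enumerate}
\end{thm}

\section{Preliminaries}\label{sec:prelim}

Fix a height function $h:S^3\to[-2,2]$ with two critical points. Write $\Sigma_t=h^{-1}(t)$, and call $M=h^{-1}[-1,1]$ the \textbf{middle region}. The points where a surface meets a link $K$ are its \textbf{punctures}. A curve in a punctured sphere is \textbf{essential} if there are at least two punctures on each side of it. A sphere $S$ is \textbf{c-incompressible} if no essential curve in $S$ bounds a disk that meets $K$ at most once and has interior disjoint from $S$.

A tangle in a ball may have closed components. It is \textbf{trivial} if it consists of simultaneously boundary-parallel arcs. Its \textbf{disk set} consists of the essential curves in the boundary sphere that bound disks in the complement of the tangle. A \textbf{$b$-bridge sphere} $\Sigma$ divides $K$ into two trivial $b$-strand tangles; we take $b\geq 3$. The vertices of the curve graph $\CC(\Sigma)$ are the isotopy classes of essential curves, and its edges join disjoint curves. The \textbf{distance} of $\Sigma$ is the distance in $\CC(\Sigma)$ between the two disk sets $\VV_-$ and $\VV_+$.

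Until the end of Section \ref{sec:products}, $K$ has a $b$-bridge sphere $\Sigma$ of distance at least $d\geq3$, and $S$ is a c-incompressible sphere with $2n\geq4$ punctures. It divides $K$ into tangles $T_1\subset B_1$ and $T_2\subset B_2$. We put
$$q=(d-1)/2.$$
By \cite[Theorem 5.1]{BS}, as recorded in \cite[Lemma 3.6]{B2}, $K$ is non-split and prime. That is, a sphere with zero or two punctures bounds a ball that misses $K$ or meets it in one unknotted arc.

\begin{defin}
A \textbf{position} is a pair isotopic to $(K,S)$ such that:
\begin{enumerate}
\item $h|_K$ is Morse, with $b$ maxima above $M$ and $b$ minima below $M$, and $\Sigma_0$ represents $\Sigma$;
\item $h|_S$ is Morse, and its critical points and punctures have distinct heights;
\item outside $M$, the sphere $S$ consists of unpunctured disks, each with one critical point.
\end{enumerate}
A position is \textbf{taut} if $S$ has as few saddles as possible, or equivalently as few extrema as possible.
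\end{defin}

Suppose $h|_S$ is Morse and all maxima of $K$ lie above all its minima. Then raising maxima and lowering minima produces a position without changing the bridge sphere or the number of saddles \cite[Lemma 2.3]{B2}. In particular, taut positions exist.

Collapsing each component of each level set of $h|_S$ to a point gives the \textbf{Reeb tree} $\Gamma$. Its vertices are the extrema, the punctures and the saddles, of valence $1$, $2$ and $3$. The three components of $\Gamma-\sigma$ are the \textbf{branches} of a saddle $\sigma$. Two of them leave $\sigma$ in the same vertical direction. These are its \textbf{legs}, and the third is its \textbf{trunk}. The \textbf{weight} of a branch is the number of punctures in it, and $w(\sigma)$ denotes the smaller of the weights of the two legs. Note that a leg containing a saddle properly contains a leg of that saddle.

An embedded path in $\Gamma$ \textbf{turns} at $\sigma$ if it passes from one leg of $\sigma$ to the other. Away from its turns it is monotone. The \textbf{load} of a path is the number of punctures whose nearest point on the path is an interior point.

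The next lemma is the isotopy of \cite[Lemma 2]{Schultens} and \cite[Lemma 3.2]{B2}, with its effect on each tangle recorded. For this lemma we only ask that $h$ be Morse on $S$, $T_1$ and $T_2$. We allow $K$ to have corners at the punctures, and we count only interior critical points of $T_i$. At each puncture, each $T_i$ arrives either ascending or descending.

\begin{lemma}\label{remove}
Let $\Lambda$ be a leg of $\sigma$ that contains no saddle and lies above $\sigma$. There is an isotopy of $(K,S)$, moving $K$ only above $\sigma$, with the following effect.
\begin{enumerate}
\item $\Lambda$ and $\sigma$ are deleted from $\Gamma$, and the punctures of $\Lambda$ are placed where $\sigma$ was. The rest of $\Gamma$, with the directions of its edges, is unchanged.
\item One of the tangles $T_i$ is prolonged by a descending arc at each puncture of $\Lambda$. This creates one critical point at each such puncture where $T_i$ arrived ascending. It creates no other critical point and changes no other direction of arrival.
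\end{enumerate}
\end{lemma}

\begin{proof}
The leg corresponds to a disk $D\subset S$ with one maximum, bounded by one of the two loops of the singular level curve through $\sigma$. This loop bounds a level disk not containing the other loop, and the two disks cobound a ball $W$ above $\sigma$. By \cite[Lemma 1]{Schultens}, in the form \cite[Lemma 3.1]{B2}, we may assume that $W$ does not contain the maximum of $h$. This takes an isotopy of $S$ near its maxima that fixes $K$ and does not change $\Gamma$.

In suitable coordinates $W$ is a half-ball and $h$ is the vertical coordinate. Compress $W$ vertically, with all its contents, until no other critical point or puncture lies in its range of heights. The strands that meet $D$ from outside $W$ all belong to one tangle $T_i$, and they follow $D$ down along vertical arcs.

Now join the top of $D$ to the other leg by a horizontal arc. Together with an arc of $S$ through $\sigma$, it bounds a vertical disk missing $K$. Pushing $S$ across this disk cancels $\sigma$ against the maximum of $D$.
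\end{proof}

We say that the punctures of $\Lambda$ are \textbf{lowered}. If $\Lambda$ lies below $\sigma$, the symmetric isotopy \textbf{raises} them.

\section{The Saddles of a Taut Sphere}\label{sec:saddles}

In this section $(K,S)$ is in taut position. We first show that all level curves of $S$ are essential. We then use the distance of $\Sigma$ to spread the turns of $\Gamma$ apart.

\begin{lemma}\label{legs}
Every leg has positive weight.
\end{lemma}

\begin{proof}
Otherwise a smallest unpunctured leg contains no saddle. Remove it by Lemma \ref{remove}. The link gains no critical point and moves on only one side of a level in $M$. That level still represents $\Sigma$, and it separates the maxima of $K$ from the minima. We therefore obtain a position with fewer saddles.
\end{proof}

\begin{lemma}\label{noextrema}
No extremum of $S$ lies in $M$.
\end{lemma}

\begin{proof}
We use the following observation. No arc of $K$ between two punctures is parallel into $S$ through a disk whose interior misses $K\cup S$. Indeed, the frontier of a neighborhood of such a disk would compress $S$, since $2n\geq4$.

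By symmetry, suppose $S$ has a maximum in $M$, and let $x$ be the lowest one. For $t<h(x)$, let $F_t$ be the component of $S\cap h^{-1}[t,2]$ containing $x$. Call $t$ \emph{flat} if $F_t$ and a connected subsurface $Q_t\subset\Sigma_t$ cobound a product region in $M$ that meets $K$ in fibers and whose interior misses $S$. Values just below $h(x)$ are flat, with $Q_t$ a small disk. At a flat value we may isotope $S$, keeping it transverse to $K$, so as to replace $F_t$ by $Q_t$.

Now decrease $t$. By the choice of $x$, no new curve of $S$ appears inside $Q_t$. So flatness can fail only when $\partial Q_t$ meets a puncture or a critical point. It persists if $Q_t$ grows there by absorbing a point of $K$, by gaining a band with both ends on $\partial Q_t$, or by filling in an unpunctured hole. Four possibilities remain, and each is impossible.

(a) $Q_t$ loses a point of $K$. That strand runs from a puncture of $F_t$ down to the new puncture. A vertical disk makes it parallel into $S$, contrary to the observation.

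(b) $Q_t$ shrinks to a point. Then $S$ has no punctures.

(c) A band outside $Q_t$ joins $\partial Q_t$ to another curve $c$ of $S$. Replace $F_t$ by $Q_t$. The union of $Q_t$ and the band is a connected horizontal surface attached to $c$ along an arc. Tilt it so that it slopes down from this arc to the rest of its boundary, with no interior extremum. This removes $x$ and creates no extremum, contradicting tautness.

(d) A band inside $Q_t$ runs along an arc $\gamma$ with both ends on $\partial Q_t$. Replace $F_t$ by $Q_t$. The vertical disk between $\gamma$ and the band has boundary on $S$ and misses $K$. Since $S$ is a sphere, $\gamma$ separates $Q_t$. Surger $S$ along the disk, and tilt each half of $Q_t$ so that its only extremum is one maximum. The two resulting spheres together have at most one more extremum than $S$ had. By incompressibility one of them is unpunctured. Since $K$ is non-split, the other is isotopic to $S$. The unpunctured sphere has at least two extrema, so discarding it contradicts tautness.

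Hence $t=-1$ is flat. Then $S$ is the union of $F_{-1}$ and unpunctured disks below $M$, and $Q_{-1}$ contains a point of $K$. The arc of $K$ below $M$ ending at this point has a bridge disk that misses those disks, by the usual innermost circle and outermost arc argument. This bridge disk meets $\Sigma_{-1}$ inside $Q_{-1}$. Extending it through the product region contradicts the observation.
\end{proof}

\begin{lemma}\label{essential}
Every regular level curve of $S$ in $M$ is essential in its level sphere.
\end{lemma}

\begin{proof}
If not, an innermost inessential curve bounds a level disk $\delta$ with at most one puncture and with interior disjoint from $S$. By c-incompressibility it also bounds a disk $D\subset S$ with at most one puncture. The sphere $D\cup\delta$ has zero or two punctures. So it bounds a ball $V$ that misses $K$ or meets it in an unknotted arc.

The group $\pi_1(V-K)$ is abelian. On the other hand, $S-D$ has at least three punctures and is $\pi_1$-injective in $S^3-K$. So $S-D$ lies outside $V$, and $S$ is isotopic to $(S-D)\cup\delta$. Bend $\delta$ so that it has a single critical point. Since $D$ contained an extremum, the new position is again taut. It has an extremum in $M$, contradicting Lemma \ref{noextrema}.
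\end{proof}

The link meets $M$ in a braid, which identifies all the levels in $M$ with $\Sigma$. By Lemma \ref{essential}, each edge of $\Gamma$ determines a vertex of $\CC(\Sigma)$. Following such curves through the levels is the method of \cite{BS}.

\begin{lemma}\label{monotone}
Let $a_0,\dots,a_v$ be the edges of a monotone path in $\Gamma$ from a minimum to a maximum. Then $a_0\in\VV_-$, $a_v\in\VV_+$, and consecutive curves are disjoint. In particular $v\geq d$. If the vertex between $a_{v-1}$ and $a_v$ is a puncture, then $a_{v-2}$ is disjoint from a curve of $\VV_+$. The symmetric statement holds at the bottom.
\end{lemma}

\begin{proof}
Curves on edges with a common vertex lie in the boundary of a pair of pants or a once-punctured annulus in $\Sigma$, so they are disjoint. The curves $a_0$ and $a_v$ bound disks of $S$ outside $M$.

Suppose the last interior vertex is a puncture. Then $a_{v-1}$ bounds a once-punctured disk $D\subset S$ above its level. Let $\delta$ be a side of $a_{v-1}$ in that level that misses $a_{v-2}$. It has at least two punctures. The ball above the level bounded by $D\cup\delta$ is, up to a collar, one of the two pieces into which the disk bounded by $a_v$ cuts the upper trivial tangle. So it meets $K$ in a trivial tangle, which has at least two arcs.

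Take a curve in the disk set of this tangle and isotope it off the once-punctured disk $D$. It now lies in $\delta$ and belongs to $\VV_+$.
\end{proof}

\begin{lemma}\label{turns}
A path in $\Gamma$ with $\tau$ turns has load at least $q(\tau-1)$.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\sigma'$ be consecutive turns, with $\sigma$ the higher. Let $j$ and $j'$ be the weights of their trunks, and let $s$ be the load of the segment between them. Extend this segment monotonically through the two trunks, up to a maximum and down to a minimum. Every other interior vertex of the extended path is a puncture, or a saddle at which a leg is attached. By Lemma \ref{legs}, at most $s$ such vertices lie between $\sigma'$ and $\sigma$, and at most $j$ lie above $\sigma$.

Suppose some interior vertex lies above $\sigma$, and let $\rho$ be the highest. If $\rho$ is a puncture, Lemma \ref{monotone} shortens the corresponding path in $\CC(\Sigma)$ by one.

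If $\rho$ is a saddle, the last edge is an unpunctured branch of $\rho$, so it is the trunk. The leg of $\rho$ that is off our path then has weight at least two. Otherwise a monotone path from the same maximum down through that leg would have at most two interior vertices, contrary to Lemma \ref{monotone}. So in this case at most $j-1$ interior vertices lie above $\sigma$.

The same reasoning applies below $\sigma'$. Therefore
$$d\ \leq\ 2+s+\max(j-1,0)+\max(j'-1,0).$$
If $j=j'=0$, then $2s\geq 2d-4\geq d-1$. Otherwise $s+j+j'\geq d-1$. In both cases $2s+j+j'\geq 2q$. Sum this over the $\tau-1$ pairs of consecutive turns. Each puncture in the load is counted at most twice, and the lemma follows.
\end{proof}

Let $N(y)$ be the number of saddles with $w(\sigma)\geq y$. It is zero for $y>n$.

\begin{lemma}\label{count}
We have $N(1)\leq 6n-5$ and $N(2)\leq 3n-5$. For $3q\leq y\leq n$ we have $N(y)\leq (2n-2y)/q+1$.
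\end{lemma}

\begin{proof}
Assume $N(y)>0$. The edges of $\Gamma$ with at least $y$ punctures on each side form a subtree $\Gamma_y$. Let $\lambda\geq2$ be its number of endpoints. It has $\lambda-2$ trivalent vertices, and these cut it into $2\lambda-3$ paths. At least $y$ punctures lie at or beyond each endpoint. Hence $\lambda\leq 2n/y$, and the paths have total load at most $2n-\lambda y$.

If $w(\sigma)\geq y$, then both legs of $\sigma$ begin with edges of $\Gamma_y$. So $\sigma$ is trivalent in $\Gamma_y$ or is a turn of one of the paths. By Lemma \ref{turns},
$$N(y)\ \leq\ (\lambda-2)+(2\lambda-3)+\frac{2n-\lambda y}{q}.$$
For $y=1,2$, use $q\geq1$ and $\lambda\leq 2n/y$. For $y\geq3q$, the right side is largest when $\lambda=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{struc}]
Parts (1) and (2) are Lemmas \ref{essential} and \ref{turns}. By Lemma \ref{legs} the number of saddles is $N(1)$, so (3) follows from Lemma \ref{count}.
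\end{proof}

\section{Tangle Products}\label{sec:products}

We now convert Lemma \ref{count} into a bound on the defect.

\begin{defin}
For $i=1,2$, delete from $(S^3,K_i)$ a ball meeting $K_i$ in a trivial $n$-strand tangle, leaving a tangle $T_i\subset B_i$. Glue $\partial B_1$ to $\partial B_2$, matching punctures with punctures. The resulting link is an \textbf{$n$-strand tangle product} $K_1\ast_S K_2$, where $S$ is the common boundary sphere.
\end{defin}

In \cite{B2} the deleted ball is described as a neighborhood of a star-shaped graph, which amounts to the same thing. The next lemma is the capping construction used there.

\begin{lemma}\label{cap}
If $S$ has no saddles and $T_i$ has $c_i$ critical points, then $2\beta(K_i)\leq c_i+2n$.
\end{lemma}

\begin{proof}
Prolong the $2n$ ends of $T_i$ by disjoint ascending arcs, running parallel to $S$ just outside $B_i$, to a small ball beside the maximum of $S$. The deleted trivial tangle can be placed in this small ball with $n$ maxima and no minima. This gives a copy of $K_i$ with $c_i+n+k$ critical points, where $k$ is the number of punctures at which $T_i$ arrives descending. Using the minimum of $S$ instead gives $c_i+n+(2n-k)$. One of these two numbers is at most $c_i+2n$.
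\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start from a taut position. Among the legs of least weight, choose one with the fewest saddles. It contains no saddle, so Lemma \ref{remove} removes it. This does not change the weights of the branches at any remaining saddle. Repeating, we remove all the saddles in order of nondecreasing $w$, and the removal of $\sigma$ creates at most $w(\sigma)$ critical points. Let $c$ be the total number created. By Lemma \ref{cap},
\begin{equation}\label{eq:total}
\beta(K_1)+\beta(K_2)\ \leq\ b+2n+c/2.
\end{equation}

For the first bound, apply Lemma \ref{count} with $d=3$, so that $q=1$:
$$c\leq\sum_\sigma w(\sigma)=\sum_{y=1}^nN(y)\leq(6n-5)+(3n-5)+\sum_{y=3}^n(2n-2y+1)=n^2+5n-6.$$
With \eqref{eq:total} this gives the error term $n(n+9)/2-3$.

For the second bound, first consider the saddles with $w(\sigma)\geq3q$. By Lemma \ref{count}, for each $y$ between $1$ and $n$, at most $(2n-2y)/q+1$ of them have $w(\sigma)\geq y$. Summing over $y$, their removal creates at most $n(n-1)/q+n$ critical points.

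We count the critical points created by the other saddles one puncture at a time. Let $\sigma_1,\dots,\sigma_k$ be the saddles with $w<3q$ whose removal moves the puncture $p$, in order. In the original tree, the legs removed with them are nested. So the $\sigma_i$ lie in order on the path from $p$ to $\sigma_k$. The removal of $\sigma_i$ lowers $p$ if this path arrives at $\sigma_i$ descending, and raises $p$ otherwise.

The path lies in a leg of weight less than $3q$, so by Lemma \ref{turns} it has at most three turns. The moves of $p$ therefore fall into at most four consecutive groups, each consisting only of lowerings or only of raisings. By Lemma \ref{remove}(2), each group creates at most one critical point at $p$ in each of $T_1$ and $T_2$. The first group creates at most one in all, because $K$ initially passes monotonically through $p$. So each puncture accounts for at most seven critical points.

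Altogether $c\leq n(n-1)/q+15n$, and \eqref{eq:total} gives the error term $n^2/(d-1)+10n$.
\end{proof}

\section{Products with Large Defect}\label{sec:examples}

In our examples $B_2$ is a long knotted tube, as in \cite{B1}, with the punctures spread along its length. Filling it with a trivial tangle sends many strands through the knots. We certify distance with subsurface projections, in the manner of \cite{IJK}.

Let $Y\subset\Sigma$ be the complement of disjoint disks, each with at least two punctures. We regard the boundary circles of $Y$ as punctures when forming $\CC(Y)$. A curve $x$ \textbf{cuts} $Y$ if it cannot be isotoped off $Y$. In that case, put $x$ in minimal position with $\partial Y$. The \textbf{projection} $\pi_Y(x)\subset\CC(Y)$ is $x$ itself if $x\subset Y$. Otherwise it consists of the essential curves obtained by surgering $\partial Y$ along an arc of $x\cap Y$. Write $d_Y(x,x')$ for the diameter of $\pi_Y(x)\cup\pi_Y(x')$.

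We use the following facts. All the surfaces to which we apply them have at least six punctures.
\begin{itemize}
\item[(F1)] Curve graphs have infinite diameter \cite{MM1}. There are $b$-bridge spheres of arbitrarily large distance for each $b\geq3$ \cite{JM}. Hence there are curves arbitrarily far from the disk set of a trivial tangle with at least three arcs.
\item[(F2)] The projection of a family of disjoint curves has diameter at most $3$ \cite[Lemma 2.3]{MM2}.
\item[(F3)] If $\partial Y$ cuts $Z$, $\partial Z$ cuts $Y$, and $x$ cuts both, then
$$\min\{d_Y(x,\partial Z),\,d_Z(x,\partial Y)\}\leq10.$$
This is Behrstock's inequality \cite{Be}, with Leininger's constant \cite[Lemma 2.13]{Ma}.
\end{itemize}

\begin{lemma}\label{criterion}
Let $d\geq3$ and $L=3d+21$. Suppose that subsurfaces $Y_1,\dots,Y_{d-1}$ of a bridge sphere $\Sigma$ satisfy the following.
\begin{enumerate}
\item For each $a<d-1$, every essential curve cuts $Y_a$ or $Y_{a+1}$.
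\item $d_{Y_a}(\partial Y_{a-1},\partial Y_{a+1})\geq L$ for $1<a<d-1$.
\item Every $v\in\VV_-$ cuts $Y_1$, with $d_{Y_1}(v,\partial Y_2)\geq L$. Every $v\in\VV_+$ cuts $Y_{d-1}$, with $d_{Y_{d-1}}(v,\partial Y_{d-2})\geq L$.
\end{enumerate}
Then $\Sigma$ has distance at least $d$.
\end{lemma}

\begin{proof}
By (1), fact (F3) applies to consecutive subsurfaces. Suppose $x$ cuts $Y_a$ and $d_{Y_a}(x,\partial Y_{a+1})>10$. Then $x$ cuts $Y_{a+1}$ by (F2), and $d_{Y_{a+1}}(x,\partial Y_a)\leq10$ by (F3). By (2), $x$ satisfies the same hypothesis at $a+1$ if $a+1<d-1$. So $x$ cuts all the later subsurfaces. The same holds in the reverse order.

Apply this to $v_-\in\VV_-$ and $v_+\in\VV_+$. Both cut every $Y_a$, and $d_{Y_a}(v_-,v_+)\geq L-20>3d$. Suppose a path from $v_-$ to $v_+$ has length less than $d$. By (F2), for each $a$ it has an interior vertex $x_a$ that does not cut $Y_a$.

If $a<d-1$, then $x_a$ cuts $Y_{a+1}$ and $d_{Y_{a+1}}(x_a,\partial Y_a)\leq3$. By (2) and the first paragraph, $x_a$ cuts all the later subsurfaces. So the $d-1$ interior vertices $x_a$ are distinct, which is a contradiction.
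\end{proof}

A \textbf{push} of a puncture $z$ is the mapping class obtained by dragging $z$ around a loop. It corresponds to a pure braid in which only one strand moves.

\begin{lemma}\label{push}
In a sphere with at least six punctures, the orbit of any essential curve under pushes of a fixed puncture $z$ comes within a bounded distance of every vertex of the curve graph.
\end{lemma}

\begin{proof}
Fix another puncture $z'$. Any two arcs from $z$ to $z'$ are related by a push: slide $z$ along the first nearly to $z'$, then back along the second. So the curves surrounding these arcs form a single orbit. Every curve meets one of them in at most two points, and so lies within a bounded distance of it. Thus this orbit has the stated property. Every other orbit lies within a bounded distance of this one in the Hausdorff sense.
\end{proof}

The next lemma is the familiar outermost arc argument for projections of disks; compare \cite{Li}.

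\begin{lemma}\label{waves}
Let $T$ be a tangle in a ball $H$, and let $U_1,\dots,U_k$ be regular neighborhoods of $k\geq 2$ disjoint properly embedded arcs. Suppose that the frontier annuli of the $U_j$ miss $T$, and that each end disk has at least two punctures. Suppose also that no curve in the disk set of $(U_j,T\cap U_j)$ is disjoint from the core of the frontier annulus.

Let $Y=\partial H-\bigcup U_j$, and let $\widehat T$ be obtained from $T$ by replacing the contents of each $U_j$ with its core arc. Then every $v$ in the disk set of $T$ cuts $Y$, and $\pi_Y(v)$ contains a curve in the disk set of $\widehat T$.
\end{lemma}

\begin{proof}
Put $v$ in minimal position with $\partial Y$, and let it bound a disk $D\subset H-T$ meeting the annuli minimally. The core of an annulus bounds no disk in $U_j-T$, by hypothesis. It bounds no disk outside the $U_j$, since it is a meridian of an arc. So $D$ meets the annuli only in arcs.

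A disk missing $\widehat T$ has an even number of endpoints of $\widehat T$ on each side. Its boundary is therefore essential as soon as each side contains one. If $D$ misses the annuli, it lies outside the $U_j$ by hypothesis, and we are done.

Otherwise take an outermost subdisk of $D$. Its boundary consists of an arc $\omega\subset v$ and an arc $\kappa$ in the frontier of some $U_j$. If it lies in $U_j$, then $\omega$ is an essential arc in an end disk and $\kappa$ cuts a disk off the annulus. The union of these two disks contradicts the hypothesis. So $\omega$ is an essential arc in $Y$.

If $\kappa$ spans the annulus, the subdisk is a bridge disk for an arc of $\widehat T$, and we take the frontier of its neighborhood. If not, we take its union with the disk that $\kappa$ cuts off the annulus. In both cases we get a disk missing $\widehat T$ whose boundary lies in $\pi_Y(v)$.
\end{proof}

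\begin{proof}[Proof of Theorem \ref{sharp}]
Put $m=2d-3$, and let $n_0$ be the largest even integer with $n_0\leq n$. Since $n_0\geq 2m+2$, we can write
$$n_0=mr/2+e,$$
where $r$ is a positive multiple of $4$ and $e$ is even with $2\leq e\leq 2m$. We work in $\mathbb R^3\subset S^3$, with height $z$. All minima of $K$ will lie at the bottom and all maxima at the top, so the levels in between are copies of one bridge sphere $\Sigma$.

\medskip\noindent\emph{Step 1: the ball $B_2$.}
Stand vertical solid pipes $P_0,\dots,P_{2r+1}$ in order along the $x$-axis, inside the slab $|y|<1$. Join and braid them as follows, staying in the slab.
\begin{itemize}
\item At the bottom, for $0\leq j\leq r$, the pipes $P_{2j}$ and $P_{2j+1}$ merge into one pipe, which is closed off by a half-ball. This is \emph{cup} $j$.
\item Above the cups, for $j=1,\dots,r$ at increasing heights, insert a full twist of $P_{2j-1},P_{2j}$ followed by a full twist of $P_{2j},P_{2j+1}$.
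\item Above all the twists, for $1\leq j\leq r$, the pipes $P_{2j-1}$ and $P_{2j}$ merge into one pipe that continues upward. This is \emph{tower} $j$. A little higher, $P_0$ and $P_{2r+1}$ end in horizontal disks.
\item Near the top of tower $j$, a short pipe $P'_j$ starts from a horizontal disk and merges with the tower. The merged pipe is closed off by a half-ball.
\end{itemize}
The union $B_2$ is a regular neighborhood of a tree. Let $S=\partial B_2$, and let $B_1$ be the complementary ball.

Choose $d-1$ levels, called \emph{stages}. Stage $1$ lies just below the towers. Stages $2,\dots,d-1$ cut the towers above the ends of $P_0$ and $P_{2r+1}$, and only the last stage cuts the pipes $P_j'$. Let $Y_a$ be the part of stage $a$ outside $B_2$.

\medskip\noindent\emph{Step 2: the link.}
Write $j'=r+1-j$. The components that meet $S$ are the following.
\begin{enumerate}
\item[(a)] For each odd $j<r/2$, one component with minima in cups $j$ and $r-j$. Its four strands rise into towers $j$, $j+1$, $(j+1)'$ and $j'$, leave them below stage $2$, and meet at two maxima in $B_1$.
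\item[(b)] For each $j\leq r/2$ and $2\leq a\leq d-2$, one component with one minimum and one maximum, both in $B_1$. Between stages $a$ and $a+1$, one of its strands enters and leaves tower $j$, and the other enters and leaves tower $j'$.
\item[(c)] For each $j\leq r/2$, one component with two minima in $B_1$. Two of its strands enter through the base of $P_j'$ and meet at the top of tower $j$. The other two do the same for $j'$.
\item[(d)] There are $e/2$ components with minima in cups $0$ and $r$. The strands of each rise through $P_0$ and $P_{2r+1}$, leave through the end disks, and meet at two maxima in $B_1$.
\end{enumerate}
Pair the strands in $B_1$ so that each arc of $T_1$ joins a tower $j$ to the tower $j'$, or joins $P_0$ to $P_{2r+1}$. Here $P_j'$ counts as part of tower $j$. Each tower has $1+2(d-3)+2=m$ punctures, so there are $mr+2e=2n_0$ in all.

If $n$ is odd, add one more component, with a minimum in cup $0$, both strands in $P_0$, and a maximum in $B_1$. In either case the components meeting $S$ have at most $n$ maxima in total.

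Next add closed components, each with one minimum and one maximum. Put two of them, $C$ and $A$, in $B_1$. For $1\leq i\leq 2r$, put two more, $C_i$ and $A_i$, in $B_2$, with both strands running from a cup through $P_i$ to the top of a tower. Keep $T_1$ in the half-space $y>1$, except near its endpoints.

We now insert pure braids whose moving strands stay in $B_2$ or in $y>1$. Each component with two maxima is a $4$-plat whose four strands lie in $y>1$ at some level. Braid those strands so that the component becomes a nontrivial knot.

Then, moving only $C$ and the $C_i$, arrange that the following pairs have nonzero linking number, with arcs closed up along $S$:
\begin{itemize}
\item $C$ and each arc of $T_1$;
\item $C_i$ and $C_{i+1}$, for each $i<2r$;
\item each arc of $T_2$ and some $C_i$.
\end{itemize}
This is possible because each such pair passes through a common level disk of $B_2$ or a common level of $y>1$. Looping one strand around another there changes that linking number by one and changes no other.

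\medskip\noindent\emph{Step 3: distance.}
We insert three kinds of pushes of the strands of $A$ and the $A_i$, each staying on its own side of $S$. These do not alter $S$ or the rest of $K$. Each kind exists by Lemma \ref{push} and (F1).

First, the part of $B_2$ below stage $1$ is a union of neighborhoods of arcs, as in Lemma \ref{waves}. So is the part above stage $d-1$. Each of these neighborhoods contains a trivial tangle with at least three arcs. By a push in each cup and at the top of each tower, put the core of the frontier annulus at distance at least $2$ from the disk set of that tangle. Lemma \ref{waves} now applies to $Y_1$ and to $Y_{d-1}$, and both tangles $\widehat T$ are trivial.

Second, between stages $a$ and $a+1$ each tower has a level disk $X$ containing both its stage $a$ disks and its stage $a+1$ disk. For $a=1$ take $X$ just above the merger; otherwise take it just after the strand of type (b) has entered. By a push in $X$, put the boundary of the stage $a+1$ disk at distance at least $3$ in $\CC(X)$ from the boundaries of the stage $a$ disks.

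This gives condition (1) of Lemma \ref{criterion}. Indeed, a curve $x$ cutting neither $Y_a$ nor $Y_{a+1}$ is isotopic into a disk of $B_2$ at each of the two stages. Both disks contain the punctures on the side of $x$ away from $A$. Disks at these two stages share punctures only if they lie in a common $X$. Then $x$ is a vertex of $\CC(X)$ disjoint from both boundaries, which is impossible.

Third, push a strand of $A$ in each $Y_a$. This moves the projection to $Y_a$ of everything above stage $a$ relative to that of everything below. So we can achieve condition (2). For condition (3), move a curve in the projection of $\partial Y_2$ to distance at least $L$ from the disk set of the lower tangle $\widehat T$, and apply Lemma \ref{waves}. Do the same at the top. A push in $Y_a$ fixes the disks of stage $a$, so it disturbs none of the other conditions.

By Lemma \ref{criterion}, $\Sigma$ has distance at least $d$.

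\medskip\noindent\emph{Step 4: $S$ is c-incompressible and $\Sigma$ is minimal.}
Let $D$ be a properly embedded disk in $B_i$ meeting $K$ at most once. It separates $B_i$, so it misses the closed components of $T_i$. Two components of $T_i$ that miss $D$ and have nonzero linking number lie on the same side of $D$. By Step 2, all the arcs that miss $D$ therefore lie on one side. So one side of $\partial D$ has at most one puncture, and $S$ is c-incompressible.

The bridge number of a link is at least the sum of the bridge numbers of its components. Each component of $K$ has one maximum, or has two maxima and is knotted. So $\Sigma$ is minimal. If $k_i$ is the number of closed components of $T_i$, then
$$\beta(K)\leq k_1+k_2+n.$$

\medskip\noindent\emph{Step 5: the factors.}
Choose disjoint arcs on $S$ that pair the punctures as $T_1$ does, and push them into $B_2$. They form a trivial tangle, and we let $K_1$ be its union with $T_1$. Define $K_2$ symmetrically. Then $K=K_1\ast_SK_2$. The link $K_2$ has $k_2+n$ components, so $\beta(K_2)\geq k_2+n$. Hence the defect is at least $\sum_\alpha\beta(J_\alpha)$, where $J_\alpha$ is the component of $K_1$ containing the arc $\alpha$ of $T_1$.

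The knot $J_\alpha$ is the union of $\alpha$ with any unknotted arc in $B_2$ joining its ends. We use the arc that follows the core tree. Suppose $\alpha$ joins towers $j$ and $j'$, with $j\leq r/2$. For $j<i<j'$, the core arc runs up $P_{2i-1}$, over a maximum, down $P_{2i}$, through a minimum, and up $P_{2i+1}$.

The twists were placed at increasing heights, and $\alpha$ avoids this part of the slab. So that maximum can be lowered, and that minimum raised, until they are next to the $i$th pair of twists. This exhibits a ball meeting $J_\alpha$ in a single knotted arc, which is a trefoil or a figure eight. The balls for different $i$ are disjoint.

Thus $J_\alpha$ has at least $r-2j$ nontrivial summands, and $\beta(J_\alpha)\geq r-2j+1$ by Schubert's formula. In the same way, $\beta(J_\alpha)\geq r+1$ for each of the $e$ arcs joining $P_0$ to $P_{2r+1}$. The defect is therefore at least
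$$m\sum_{j=1}^{r/2}(r-2j+1)+e(r+1)=\frac{mr^2}{4}+er+e=\frac{n_0^2}{m}-\Big(\frac{e^2}{m}-e\Big)\geq\frac{(n-1)^2}{m}-2m.$$
Since $m=2d-3$, this is the stated bound.
\end{proof}

\begin{rmk}
The hypothesis $d\geq3$ cannot be dropped from Theorem \ref{main}, even though $S$ is c-incompressible. In the construction above, omit the pipes $P'_j$, the components (a)--(c) and Step 3, and take $e=2$. Steps 4 and 5 then give $2$-strand products with c-incompressible product sphere and defect at least $2(r+1)$, for arbitrarily large $r$.
\end{rmk}

\begin{rmk}
For fixed $d$ and large $n$, our results place $E(n,d)/n^2$ asymptotically between $1/(2d-3)$ and $1/(d-1)$. We do not know the exact constant. The examples of Theorem \ref{sharp} are links with many components, and we have not shown that the same order is attained by knots.
\end{rmk}

\end{document}
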